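\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathcal R}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Suf}{\mathsf{Suf}}
\newcommand{\Fac}{\mathsf{Fac}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\title{Identifiability and asymptotic normality\\ in pair hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum likelihood estimator given by the forward algorithm in a pair hidden Markov model. Arribas-Gil, Gassiat and Matias proved that the associated information divergence rate is positive in two special situations, and left the biologically relevant case open. We determine the zeros of this rate for all parameters with positive entries. Unless the two sequences are independent, the rate vanishes exactly when an explicit $3\times3$ determinant is unchanged. Generically, this identifies the parameter up to time reversal of the hidden chain. We then show that the limiting log-likelihood is smooth near the true value and compute the kernel of the Fisher information. In regular identifiable submodels, which include the equal-rate TKF91 model, the estimator is consistent, asymptotically normal and efficient.
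\end{abstract}

\section{Introduction}
\subsection{Background}

Two biological sequences with a common ancestor differ by substitutions, insertions and deletions. A pair hidden Markov model (pair-HMM; Durbin et al., 1998) represents these events by a hidden lattice path along which the letters are emitted. Following Thorne, Kishino and Felsenstein (1991), one estimates the evolutionary parameters by maximizing the sum of the probabilities of all alignments of the two sequences.

For ordinary hidden Markov models, maximum likelihood is consistent (Leroux, 1992) and asymptotically normal (Bickel, Ritov and Ryd\'en, 1998). That theory does not apply here. The two sequences drift against each other, so homologous letters are not found at any fixed offset.

Arribas-Gil, Gassiat and Matias (2006), hereafter AGM, reduced consistency to the positivity of an information divergence rate. Their Theorem 2 gives positivity when the hidden paths have different mean directions. It also does so when the letter frequencies differ, under a condition on the marginals. These cases separate neither two substitution rates nor two symmetric insertion-deletion rates, and AGM left this question open. It remained open in the extensions to multiple alignments (Arribas-Gil, 2010) and to context dependent emissions (Arribas-Gil and Matias, 2012). We know of no later solution, and of no rate of convergence for this estimator. This paper settles both questions on the parameter set of AGM. As there, parameters with zero entries are not treated.

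Several ideas are borrowed. Daskalakis and Roch (2013) used correlations of block counts to estimate distances without aligning. Jeong and Pernice (2026) combined block statistics with a union bound over coarse alignments to separate a deletion channel from independent strings; Lemma~\ref{enter} is of the same kind. Douc et al.\ (2011) deduced positivity of divergence rates from exponentially powerful tests. Giacomin and Toninelli (2006) deduced smoothness of a polymer free energy from the meeting of two replicas.

\subsection{Roadmap}

Section 2 describes the model and attaches a polynomial $\chi_\theta$ to each parameter. Section 3 contains the two main results. Theorem~\ref{zero} gives the zeros of the divergence rate, and Theorem~\ref{smooth} gives its local behaviour and a central limit theorem for the score. Section 4 draws the consequences for the estimator. Section 5 applies them to examples, including the two models simulated by AGM. One of these turns out not to be identifiable.

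\section{The pair hidden Markov model}
\subsection{Model description}

Let $\mathcal A$ be a finite alphabet. Let $(\e_t)_{t\ge1}$ be a stationary Markov chain on the steps $H=(1,0)$, $V=(0,1)$, $D=(1,1)$, with transition matrix $\pi$ and stationary law $\mu=(p,q,r)$. Put $Z_t=(N_t,M_t)=\sum_{s\le t}\e_s$. Independently given the chain, a step $H$ appends to $X$ a letter of law $f$, a step $V$ appends to $Y$ a letter of law $g$, and a step $D$ appends a pair of letters of law $h$. The marginals of $h$ are $h_X,h_Y$.

All parameters $\theta=(\pi,f,g,h)$ below belong to the set $\Theta_0$ where every entry is positive. The true value is $\theta_0$, and $\PP_0=\PP_{\theta_0}$. Constants $c,C>0$ may change from line to line.

Let $\xi_t$ be the step $\e_t$ together with its letters. This is a finite Markov chain with positive transitions. Each of $X$ and $Y$ is an ordinary hidden Markov chain with positive transitions, so every word has a limiting frequency in each. We call these the \emph{word frequencies} of $\theta$. The \emph{slope} of $\theta$ is $\sigma=(q+r)/(p+r)$.

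Let $\bar\PP_\theta$ be the law obtained when $\e_1$ has law $\pi(D,\cdot)$. It is within constant factors of $\PP_\theta$. Under $\bar\PP_\theta$, cutting after each $D$ gives i.i.d.\ \emph{cycles}. A cycle has $a$ steps $H$ and $b$ steps $V$, followed by a step $D$ emitting $(X^*,Y^*)$. With $m_{ij}=\pi_{ii}\pi_{jj}-\pi_{ij}\pi_{ji}$, set
\begin{align*}
A(u,v)&=1-\pi_{HH}u-\pi_{VV}v+m_{HV}uv,\\
B(u,v)&=\pi_{DD}-m_{HD}u-m_{VD}v+(\det\pi)uv.
\end{align*}
Summing over the steps before the $D$ gives $\Gamma(u,v):=\bar\EE\,u^av^b=B/A$. Also $A(1,1)=B(1,1)>0$.

For vectors of variables $\phi,\psi$ indexed by $\mathcal A$, write
\[
u=\langle f,\phi\rangle,\quad v=\langle g,\psi\rangle,\quad \eta=\phi^{T}h\psi,\quad u_*=\langle h_X,\phi\rangle,\quad v_*=\langle h_Y,\psi\rangle,
\]
and $\phi(x)=\phi(x_1)\cdots\phi(x_n)$ for a word $x$. The \emph{characteristic polynomial} of $\theta$ is
\[
\chi_\theta(\phi,\psi)=\det\big(\mathrm{Id}-\pi\,\mathrm{diag}(u,v,\eta)\big)=A(u,v)-B(u,v)\eta .
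\]
A cycle emits $(1+r)/r$ letters on average, and $\chi_\theta=A(1-\Gamma\eta)$. Hence
\begin{equation}\label{der}
\chi_\theta(\one,\one)=0,\qquad \frac{d}{dz}\chi_\theta(z\one,z\one)\Big|_{z=1}=-B(1,1)\frac{1+r}{r}.
\end{equation}
We sometimes use \emph{word variables}: the entries of $\phi$ do not commute with one another, nor do those of $\psi$, but the two families commute. Then $u$ and $v$ still commute, and identities are between formal series.

\subsection{Observations and likelihoods}

An \emph{alignment} $\gamma$ is a possible value of $\xi_{1:l}$ for some $l$. It spells a pair of words $(x,y)$ and traces a path from $(0,0)$ to $(|x|,|y|)$. Its \emph{size} is $|\gamma|=|x|+|y|$ and its weight is $W_\theta(\gamma)=\PP_\theta(\xi_{1:l}=\gamma)$. The forward algorithm computes $Q_\theta(x,y)$, the total weight of the alignments of $(x,y)$. The \emph{posterior} on these alignments is $W_\theta/Q_\theta(x,y)$. The log-likelihood of AGM is
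\[
w_t(\theta)=\log Q_\theta(X_{1:N_t},Y_{1:M_t}).
\]
Their second criterion $\ell_t(\theta)$ keeps only the alignments with $t$ steps.

Define $\bar Q_\theta$ like $Q_\theta$, but start with $\pi(D,\cdot)$ and multiply each weight by the probability of a final transition to $D$. Then $\log(\bar Q_\theta/Q_\theta)$ is bounded, locally uniformly in $\theta$. In word variables,
\begin{equation}\label{series}
\sum_{x,y}\bar Q_\theta(x,y)\phi(x)\psi(y)=\sum_{k\ge0}\Gamma(\eta\Gamma)^k=(A-B\eta)^{-1}B .
\end{equation}

A set $\RR$ of alignments is \emph{$\theta$-rare} if $\sum_{\gamma\in\RR,|\gamma|=n}W_\theta(\gamma)\le Ce^{-cn}$ for all $n$. This sum is the probability that $\xi$ has an initial segment of size $n$ in $\RR$. Finite unions of rare sets are rare. We shall use the exponential law of large numbers for finite Markov chains. It shows that the alignments along which the average of a given function of finitely many consecutive steps is not within $\epsilon$ of its mean form a rare set. The same holds for deviations of $|y|/|x|$ and of the frequency of a given word.

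\subsection{Degenerate parameters}

\begin{defi}
The parameter $\theta$ is \emph{degenerate} if $X$ and $Y$ are independent under $\bar\PP_\theta$.
\end{defi}

Put $\Gamma_1=\Gamma(u,1)$, $\Gamma_2=\Gamma(1,v)$ and
\[
\kappa(u,v)=\frac{\Gamma_1\Gamma_2-\Gamma}{\Gamma\,(1-u\Gamma_1)(1-v\Gamma_2)},\qquad
\Lambda=\eta-u_*v_*-\kappa\,(u_*-u)(v_*-v).
\]

\begin{prop}\label{deg}
The parameter $\theta$ is degenerate if and only if $\Lambda=0$, that is,
\begin{equation}\label{degid}
h-h_X\otimes h_Y=\kappa(u,v)\,(h_X-f)\otimes(h_Y-g)\quad\text{identically in }u,v.
\end{equation}
\end{prop}

In particular, $h=f\otimes g$ is degenerate, and $\theta$ is nondegenerate if $h$ has rank at least $3$. Under the reversibility condition $h_X=f$, $h_Y=g$ (Assumption 3 of AGM), nondegeneracy is exactly $h\ne f\otimes g$ (their Assumption 1).

\begin{proof}
We use word variables. Let $x^k$ be the $X$-word of cycle $k$, and $\Xi_k=\phi(x^k)$. Let $\Pre_k$ be the sum of $\phi$ over the proper prefixes of $x^k$, the empty one included. Let $R_k$ be the sum of $\phi$ over all prefixes of $x^kx^{k+1}\cdots$, so that $R_k=\Pre_k+\Xi_kR_{k+1}$. Put $\bar R=\bar\EE R_k$ and $R_k^\circ=R_k-\bar R$. Primes denote the analogues for $Y$. Then
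\begin{equation}\label{rec}
R_k^\circ=(\Pre_k+\Xi_k\bar R-\bar R)+\Xi_kR_{k+1}^\circ .
\end{equation}
Given $(a,b,X^*,Y^*)$, the two words of a cycle are independent. The conditional mean of $\Pre+\Xi\bar R$ is
\[
\frac1{1-u}+u^a\big\{(\phi(X^*)-u_*)\bar R+\Omega\big\},\qquad \Omega:=u_*\bar R-\frac u{1-u}.
\]
Taking expectations gives
\begin{equation}\label{Om}
\bar R=(1-u)^{-1}+\Gamma_1\Omega,\quad\text{hence}\quad \Omega=(1-u\Gamma_1)^{-1}(u_*-u)\bar R .
\end{equation}
The covariance of $\Pre+\Xi\bar R$ with its analogue is therefore
\[
\Gamma(\eta-u_*v_*)\bar R\bar R'+(\Gamma-\Gamma_1\Gamma_2)\Omega\Omega'=\Gamma\Lambda\bar R\bar R'.
\]
Since $\bar\EE\,\Xi\Xi'=\Gamma\eta$, equation \eqref{rec} yields
\begin{equation}\label{cov}
\bar\EE\,R^\circ R'^\circ=(1-\Gamma\eta)^{-1}\,\Gamma\Lambda\bar R\bar R'.
\end{equation}
The coefficient of $\phi(x)\psi(y)$ on the left is the covariance of the events ``$X$ begins with $x$'' and ``$Y$ begins with $y$''. So degeneracy means that $\Lambda=0$ in word variables.

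In commuting variables, take the coordinates
\begin{equation}\label{coord}
\phi=u\one+\tilde\phi,\qquad\psi=v\one+\tilde\psi,\qquad \langle f,\tilde\phi\rangle=\langle g,\tilde\psi\rangle=0 .
\end{equation}
Then $\Lambda$ is the bilinear form in $(\tilde\phi,\tilde\psi)$ whose matrix is the difference of the two sides of \eqref{degid}. This matrix has zero row and column sums, so $\Lambda=0$ is equivalent to \eqref{degid}. Finally, if \eqref{degid} holds, either both sides vanish or $\kappa$ is constant. In both cases $\Lambda=0$ in word variables too.
\end{proof}

\subsection{Equivalent parameters}

Let $\check\theta=(\check\pi,f,g,h)$, where $\check\pi_{ij}=\mu_j\pi_{ji}/\mu_i$ is the time reversal of $\pi$. Put $c_+=\pi_{DH}\pi_{HV}\pi_{VD}$ and $c_-=\pi_{DV}\pi_{VH}\pi_{HD}$. Then $\pi=\check\pi$ if and only if $c_+=c_-$. For a direction $d$ tangent to $\Theta_0$, write $\partial_d$ for the derivative at $\theta_0$.

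\begin{prop}\label{equiv}
Suppose $h_0\ne f_0\otimes g_0$, and let $B_0$ be the polynomial $B$ of $\theta_0$.
\begin{itemize}
\item[i)] If $B_0$ is not constant, $\chi_\theta=\chi_{\theta_0}$ if and only if $\theta\in\{\theta_0,\check\theta_0\}$. If also $\pi_0\ne\check\pi_0$, then $\partial_d\chi=0$ only for $d=0$.
\item[ii)] If $B_0$ is constant, $\chi_\theta=\chi_{\theta_0}$ if and only if $B$ is constant and $f$, $g$, $\pi_{HH}$, $\pi_{VV}$, $\pi_{DD}h-m_{HV}f\otimes g$ are the same for $\theta$ and $\theta_0$. Among these $\theta$, only $\theta_0$ and $\check\theta_0$ have $r=r_0$.
\item[iii)] If $\chi_\theta=\chi_{\theta_0}$, then $\bar Q_\theta/\bar Q_{\theta_0}$ does not depend on $(x,y)$. If $\partial_d\chi=0$, neither does $\partial_d\log\bar Q$.
\item[iv)] The polynomial $\chi_{\theta_0}$ is irreducible over $\mathbb C$.
\end{itemize}
\end{prop}

\begin{proof}
Sort $\chi_\theta$ by its degrees in $\phi$ and in $\psi$:
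\[
\chi_\theta=1-\pi_{HH}u-\pi_{VV}v+(m_{HV}uv-\pi_{DD}\eta)+m_{HD}u\eta+m_{VD}v\eta-(\det\pi)uv\eta .
\]
As $f,g,h$ have mass one, the linear terms determine $\pi_{HH},\pi_{VV},f,g$. The last three terms determine their coefficients, and determine $h$ unless all three vanish. This gives the first claim of ii).

In case i), the linear independence of $uv$ and $\eta$ then gives $m_{HV}$ and $\pi_{DD}$. In case ii) with $r=r_0$, \eqref{der} gives $\pi_{DD}$, and the bilinear term gives $m_{HV}$ and $h$. In both situations all principal minors of $\pi$ are known. They determine the $\pi_{ii}$, the products $\pi_{ij}\pi_{ji}$ and the sum $c_++c_-$, hence the unordered pair $\{c_+,c_-\}$. After reversing $\pi$ if necessary, $\pi$ and $\pi_0$ have the same product around every cycle. So $\pi_{ij}=\pi_{0,ij}\lambda_j/\lambda_i$ for a positive vector $\lambda$. Both matrices are stochastic, so $\lambda$ is constant. Conversely, reversal preserves principal minors. (This is the $3\times3$ case of a known fact; see Hartfiel and Loewy, 1984.)

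The same comparison of terms applies to $\partial_d\chi=0$. If $B_0$ is not constant, it shows that $f,g,h$ and all principal minors have zero derivative. Then so do $c_++c_-$ and $c_+c_-$, and so do $c_+$ and $c_-$ if they differ. In that case $\partial_d\log\pi_{ij}=\lambda_j-\lambda_i$ for some $\lambda$, and the row sums force $\lambda$ to be constant. This completes i) and ii).

In all cases $A-B\eta$ is unchanged in word variables, and $B$ changes by a constant factor at most. This holds exactly if $\chi_\theta=\chi_{\theta_0}$, and to first order if $\partial_d\chi=0$. So iii) follows from \eqref{series}.

For iv), drop the index $0$. In the coordinates \eqref{coord},
\[
\chi=(A-uvB)-B\,(v\tilde u+u\tilde v+\tilde\eta),
\]
where $\tilde u=\langle h_X,\tilde\phi\rangle$, $\tilde v=\langle h_Y,\tilde\psi\rangle$ and $\tilde\eta=\tilde\phi^Th\tilde\psi$ are not all zero. A proper factorization over $\mathbb C(u,v)$ would have one factor affine in $\tilde\phi$ and one affine in $\tilde\psi$. It would require $\tilde\eta\ne0$ and $(A-uvB)\tilde\eta=-uvB\tilde u\tilde v$, which fails at $u=v=0$.

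A prime factor of $\chi$ in $\mathbb C[u,v]$ would divide $A-uvB$ and $uvB$. It could not be $u$ or $v$, so it would divide $A$ and $B$. But $A$ is irreducible because $\pi_{HV}\pi_{VH}>0$, and $A\mid B$ would make $\Gamma$ constant. Gauss's lemma concludes the proof.
\end{proof}

\section{Information divergence rates}
\subsection{Definition}

Theorem 1 and Corollary 1 of AGM state that $w_t/t$ and $\ell_t/t$ converge to continuous deterministic limits $w$ and $\ell$. The convergence holds in $\mathbb L_1$, and $\PP_0$-almost surely it is uniform on compact subsets of $\Theta_0$. The divergence rates are
\[
D(\theta|\theta_0)=w(\theta_0)-w(\theta),\qquad D^*(\theta|\theta_0)=\ell(\theta_0)-\ell(\theta).
\]
Both are nonnegative (AGM, Theorem 2). We use nothing else from that paper.

\subsection{Divergence properties}

\begin{thm}\label{zero}
Let $\theta,\theta_0\in\Theta_0$.
\begin{itemize}
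\item[i)] If $\theta_0$ is nondegenerate, then
\[
D(\theta|\theta_0)=0\iff\chi_\theta=\chi_{\theta_0},\qquad D^*(\theta|\theta_0)=0\iff\theta\in\{\theta_0,\check\theta_0\}.
\]
\item[ii)] If $\theta_0$ is degenerate, then $D(\theta|\theta_0)=0$ if and only if $\theta$ is degenerate and has the same slope and word frequencies as $\theta_0$.
\end{itemize}
\end{thm}

The proof has three ingredients. A covariance between long blocks of $X$ and $Y$ determines $\chi_\theta$ (Lemma~\ref{pole}). It can be measured from any point near a typical alignment (Lemma~\ref{block}). Two typical alignments of the same pair must often be near each other (Lemma~\ref{enter}).

Take real $\phi,\psi$ with entries in $[-1/2,1/2]$. Let $\Fac(x)=\sum_{i\le j}\phi(x_{i:j})$, let $s_\phi=\lim\Fac(X_{1:n})/n$, and put $S(x)=\Fac(x)-s_\phi|x|$. The constant $s_\phi$ depends only on the word frequencies, and
\begin{equation}\label{add}
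|S(x)|\le2|x|,\qquad |S(x\tilde x)-S(x)-S(\tilde x)|\le1 .
\end{equation}
Let $\Suf_k$ be the sum of $\phi$ over the nonempty suffixes of $x^k$. Define
\begin{align*}
\alpha_k&=S(x^k)+\Suf_k(\bar R-1)+u_*\bar R\,(\Pre_k+\Xi_k\bar R-\bar R),\\
\delta_k&=\Suf_k+u_*\bar R\,(\Xi_k-1),\qquad \zeta_k=\alpha_k+\delta_kR^\circ_{k+1}.
\end{align*}
By \eqref{rec}, $\zeta_k=S(x^k)+\Suf_k(R_{k+1}-1)+u_*\bar R(R_k^\circ-R_{k+1}^\circ)$. The first two terms are the centred contribution of the subwords starting in cycle $k$. Therefore, with a deterministic bound on the error,
\begin{equation}\label{mart}
S(x^1\cdots x^n)=\zeta_1+\dots+\zeta_n+O(1).
\end{equation}
The choice of $s_\phi$ gives $\bar\EE\alpha_k=0$. Also $\bar\EE\delta_k=0$, because $\bar\EE\,\Suf=u_*\bar\EE\,\Pre=u_*\bar R(1-\bar\EE\,\Xi)$. So $(\zeta_k,\zeta_k')$ is a stationary ergodic sequence of square integrable reverse martingale differences.

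Let $G_\theta$ be the centred Gaussian vector with covariance matrix $\mathrm{Cov}(\zeta,\zeta')/(1+\bar\EE a)$. Let $\Phi_\theta(\phi,\psi)$ be the covariance of its two coordinates. A \emph{mixed pole} of a rational function is an irreducible factor of its reduced denominator which involves both $\phi$ and $\psi$ and vanishes at $(\one,\one)$.

\begin{lemma}\label{pole}
The function $\Phi_\theta$ is rational. It has no mixed pole if $\theta$ is degenerate. Otherwise $\chi_\theta$ is its only mixed pole, up to a scalar.
\end{lemma}

\begin{proof}
Given $(a,b,X^*,Y^*)$, the mean of $\Suf+u_*\bar R\,\Xi$ is $\phi(X^*)\{(1-u)^{-1}+u^a\Omega\}$. By \eqref{Om},
\begin{align*}
\bar\EE\delta\delta'&=\eta\{\bar R\bar R'+(\Gamma-\Gamma_1\Gamma_2)\Omega\Omega'\}-u_*v_*\bar R\bar R'\\
&=\bar R\bar R'\{\Lambda+(1-\Gamma\eta)\kappa\,(u_*-u)(v_*-v)\}.
\end{align*}
We have $\bar\EE\zeta\zeta'=\bar\EE\alpha\alpha'+\bar\EE\delta\delta'\,\bar\EE R^\circ R'^\circ$, so \eqref{cov} gives
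\[
\bar\EE\zeta\zeta'=\bar\EE\alpha\alpha'+\Gamma(\bar R\bar R')^2\Lambda\kappa\,(u_*-u)(v_*-v)+\frac{B(\bar R\bar R')^2\Lambda^2}{\chi_\theta}.
\]
The conditional mean of $\alpha$ is a combination of $1$, $a$, $u^a$, $\phi(X^*)$ and $\phi(X^*)u^a$, with coefficients rational in $\phi$. Hence $\bar\EE\alpha\alpha'$ involves only $\Gamma$ and its derivatives at points of $\{u,1\}\times\{v,1\}$. Apart from $\chi_\theta$, every denominator in the display is thus a product of polynomials in $\phi$ alone, polynomials in $\psi$ alone, and powers of $A(u,v)$ and $B(u,v)$. These give no mixed pole.

If $\theta$ is degenerate, $\Lambda=0$ and we are done. Otherwise $\chi_\theta$ is irreducible, involves both $\phi$ and $\psi$, and vanishes at $(\one,\one)$. It does not divide the numerator of $B(\bar R\bar R')^2$. The numerator of $\Lambda$ is nonzero and homogeneous in $(\tilde\phi,\tilde\psi)$, so all its divisors are homogeneous in these variables. Since $\chi_\theta$ is not, it does not divide that numerator either.
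\end{proof}

For an integer $L$, put $m=\lfloor\sqrt L\rfloor$ and $L'=\lfloor\sigma L\rfloor$. The \emph{box} at $z=(i,j)$ is $[i,i+mL]\times[j,j+mL']$. For a bounded Lipschitz function $\omega$, define
\begin{gather*}
U_k(z)=\frac{S(X_{i+(k-1)L+1:i+kL})}{\sqrt L},\qquad V_k(z)=\frac{S'(Y_{j+(k-1)L'+1:j+kL'})}{\sqrt L},\\
T(z)=\frac1m\sum_{k=1}^m\omega(U_k(z),V_k(z)).
\end{gather*}
The same formulas apply to finite words when the box fits. By \eqref{add},
\begin{equation}\label{lip}
|T(z)-T(\tilde z)|\le C\|z-\tilde z\|_1/\sqrt L .
\end{equation}

\begin{lemma}\label{block}
Under $\theta$, for any law of $\e_1$, as $L\to\infty$ the pair $(U_1(0),V_1(0))$ converges in law to $G_\theta$, and $T(0)\to\EE\,\omega(G_\theta)$ in probability.
\end{lemma}

\begin{proof}
The first cycle is negligible by \eqref{add}, so we work under $\bar\PP_\theta$. Let $n_k=\lfloor kL/(1+\bar\EE a)\rfloor$. Since $\sqrt{mL}\le L^{3/4}$, Kolmogorov's inequality shows that, with probability tending to one, $X_{kL}$ and $Y_{kL'}$ lie in cycles with indices within $L^{4/5}$ of $n_k$, for all $1\le k\le m$. With probability tending to one, each of the first $2n_m$ cycles also has at most $L^{1/4}$ steps.

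On these events, compare $\sqrt L\,U_k(0)$ with $S(x^{n_{k-1}+1}\cdots x^{n_k})$. By \eqref{add} and \eqref{mart}, the difference is at most $O(L^{1/4})$ plus two maxima of partial sums of the $\zeta_i$, over fixed ranges of length $O(L^{4/5})$. By Doob's inequality these maxima have mean $O(L^{2/5})$. The same holds for $V_k(0)$, so we may use the sums over whole cycles instead. The resulting pairs are independent for different $k$. They converge in law to $G_\theta$, uniformly in $k$, by \eqref{mart} and the martingale central limit theorem. Chebyshev's inequality ends the proof.
\end{proof}

Given an alignment of size $n$ and an integer $K$, let $z_k$ be its first vertex with coordinate sum at least $kK$, for $0\le k\le n/K$. Its $k$th \emph{$K$-piece} runs from $z_{k-1}$ to $z_k$. Another alignment \emph{enters} this piece if it has a vertex $z$ with $z_{k-1}\le z\le z_k-(2,2)$ coordinatewise.

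\begin{lemma}\label{enter}
Let $\theta_1,\theta_2$ have the same slope and word frequencies, with $\Phi_{\theta_2}\not\equiv0$. There are an integer $K$ and $\theta_i$-rare sets $\RR_i$ with the following property. If $\gamma_1\notin\RR_1$ and $\gamma_2\notin\RR_2$ align the same pair, of size $n$, then $\gamma_1$ enters at least $n/(4K)$ of the $K$-pieces of $\gamma_2$.
\end{lemma}

\begin{proof}
Fix $\phi,\psi$ with $\Phi_{\theta_2}(\phi,\psi)\ne0$. The statistics $U_k,V_k$ are the same for both parameters. A centred Gaussian vector with covariance matrix $\Sigma$ satisfies
\[
\EE\sin G_1\sin G_2=e^{-(\Sigma_{11}+\Sigma_{22})/2}\sinh\Sigma_{12}.
\]
So one of the functions $\omega(s,s')=\pm\sin s\sin s'$ has $\EE\,\omega(G_{\theta_2})=2\epsilon>0$. Take $L$ large, $K=2m(L+L')$ and $n_0=\lfloor n/K\rfloor$.

Call piece $k$ \emph{good} if $z_{k-1}+(mL,mL')\le z_k-(2,2)$ and $T(z_{k-1})\ge\epsilon$. This depends only on the piece. By Lemma~\ref{block} and the law of large numbers, under $\theta_2$ each piece is good with conditional probability at least $7/8$ given the previous ones. Hence the set $\RR_2$ of alignments with fewer than $3n_0/4$ good pieces is $\theta_2$-rare.

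Now work under $\theta_1$. Fix points $o_1,\dots,o_k$ with $o_{l+1}\ge o_l+(mL,mL')$. We claim that
\begin{equation}\label{azuma}
\PP_{\theta_1}\big(\forall l:\ (Z_t)_t\text{ avoids the box at }o_l\text{ and }T(o_l)\ge\epsilon\big)\le2e^{-\epsilon^2mk/128}.
\end{equation}
Suppose the path avoids the box at $o_l=(i,j)$, and consider its first vertex $\ge o_l$. One sees that either $N>i+mL$ when $M$ first equals $j$, or $M>j+mL'$ when $N$ first equals $i$. Call the first event $O_l$. Both $O_l$ and, on $O_l$, all the $U_s(o_l)$ are known when $M$ first equals $j$.

List the $mk$ variables $\one_{O_l}\,\omega(U_s(o_l),V_s(o_l))$ in the order of their disjoint $Y$-blocks. Each is known at the end of its block. Given the past at the start of its block, it is a known factor in $[-1,1]$ times $\sin V_s(o_l)$. Its conditional mean is therefore at most $\epsilon/4$ for large $L$, by Lemma~\ref{block} and the symmetry of $G_{\theta_1}$. By Azuma's inequality, the sum reaches $\epsilon mk/2$ with probability at most $e^{-\epsilon^2mk/128}$. The second kind of avoidance is treated by exchanging $X$ and $Y$. On the event in \eqref{azuma}, one of the two sums reaches $\epsilon mk/2$, which proves the claim.

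Let $\RR_1$ contain the alignments of size less than $K$, and those which admit $k=\lceil n_0/4\rceil$ such avoided boxes inside $[0,|x|]\times[0,|y|]$, each with $T\ge\epsilon$. There are at most $\binom{n+1}{k}^2\le(50K)^{2k}$ choices of the points. Since $m/\log K\to\infty$, \eqref{azuma} shows that $\RR_1$ is $\theta_1$-rare for large $L$.

A good piece of $\gamma_2$ that is not entered by $\gamma_1$ provides such a box. Hence at least $3n_0/4-n_0/4\ge n/(4K)$ pieces are entered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
\emph{Necessity.} Assume $D(\theta|\theta_0)=0$. Let $\RR_0$ be $\theta_0$-rare, and let $\RR$ be $\theta$-rare with exponent $c$. The true alignment $\xi_{1:t}$ avoids $\RR_0$ with probability tending to one. The law of the observed pair is bounded by $Q_{\theta_0}$. So the probability that all its alignments lie in $\RR$ and that $w_t(\theta_0)-w_t(\theta)\le ct/2$ is at most
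\[
e^{ct/2}\sum_{\gamma\in\RR,\,|\gamma|\ge t}W_\theta(\gamma)\longrightarrow0 .
\]
We obtain a property that is symmetric in $\theta$ and $\theta_0$:
\begin{quote}
$(*)$ For any such $\RR_0$ and $\RR$, there are arbitrarily long pairs having an alignment outside $\RR_0$ and an alignment outside $\RR$.
\end{quote}
It follows at once that the slopes and the word frequencies agree.

Suppose that $\Phi_\theta\ne\Phi_{\theta_0}$ at some $(\phi,\psi)$. Label the parameters $\theta_1,\theta_2$ so that $\Phi_{\theta_2}\not\equiv0$, and take $K,\RR_1,\RR_2$ from Lemma~\ref{enter}. Choose a bounded Lipschitz $\omega$ with $|\EE\,\omega(G_{\theta_1})-\EE\,\omega(G_{\theta_2})|=4\epsilon>0$. With a new value of $L$, call a vertex $z$ of an alignment \emph{$i$-regular} if its box fits and $|T(z)-\EE\,\omega(G_{\theta_i})|\le\epsilon$.

By Lemma~\ref{block}, we can choose $L$ and then $l$ so that the origin is $i$-regular for $\xi_{1:l}$ with $\PP_{\theta_i}$-probability at least $1-1/(20K)$. We also arrange that $CK/\sqrt L\le\epsilon$ in \eqref{lip}. By the exponential law of large numbers, the alignments of size $n$ with more than $n/(10K)$ vertices that are not $i$-regular form a $\theta_i$-rare set. Add this set to $\RR_i$.

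Now $(*)$ gives alignments $\gamma_i\notin\RR_i$ of one pair. Lemma~\ref{enter} gives $n/(4K)$ pairs of vertices, one from each alignment and at distance at most $K$, no vertex of either alignment being used twice. In some pair, the vertex of $\gamma_1$ is $1$-regular and that of $\gamma_2$ is $2$-regular. Then \eqref{lip} gives $4\epsilon\le3\epsilon$, a contradiction.

Thus $\Phi_\theta=\Phi_{\theta_0}$ as rational functions. By Lemma~\ref{pole}, either both parameters are degenerate, or neither is and $\chi_\theta$ is proportional to $\chi_{\theta_0}$. In the latter case the two are equal, since both have constant term $1$.

\emph{Sufficiency.} In case i), $w_t(\theta)-w_t(\theta_0)$ is bounded, by Proposition~\ref{equiv}\,iii).

In case ii), the laws of $(X,Y)$ under $\PP_\theta$ and $\PP_0$ are within constant factors of the product of the same two stationary laws, hence of each other. For $z=(i,j)$, let $Q_\theta[z]=Q_\theta(X_{1:i},Y_{1:j})$, and let $P[z]$ be the marginal $\PP_\theta$-probability of these two prefixes. Fix $\epsilon>0$. As the slopes agree, there is $t'$ with $t'\EE_\theta\e_1=(1-\epsilon)t\,\EE_0\e_1+O(1)$. Summing over the values of $Z_{t'}$ gives
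\[
\PP_\theta\big(Q_\theta[Z_{t'}]\le t^{-3}P[Z_{t'}]\big)\le(t'+1)^2t^{-3}\to0 .
\]
So, with $\PP_\theta$-probability tending to one, some $z$ within $t^{2/3}$ of $(1-\epsilon)t\,\EE_0\e_1$ satisfies $Q_\theta[z]>t^{-3}P[z]$. This event depends only on $(X,Y)$, so its $\PP_0$-probability also tends to one. Moreover $z\le Z_t$ with $\PP_0$-probability tending to one. Extending alignments from $z$ to $Z_t$ gives $Q_\theta[Z_t]\ge e^{-C\epsilon t}Q_\theta[z]$, while $Q_{\theta_0}[Z_t]\le CP[z]$. Thus $D(\theta|\theta_0)\le C\epsilon$ for every $\epsilon$.

\emph{The rate $D^*$.} We have $\ell_t\le w_t$ and $\EE_0e^{w_t(\theta_0)-\ell_t(\theta_0)}\le(t+1)^2$. Hence $\ell(\theta_0)=w(\theta_0)$ and $D^*\ge D$. If $r\ne r_0$, the event $|N_t+M_t-(1+r_0)t|\le t|r-r_0|/2$ is typical under $\PP_0$ and exponentially unlikely under $\PP_\theta$, so $D^*>0$. By Proposition~\ref{equiv}, only $\theta_0$ and $\check\theta_0$ remain. Finally, reverse the order of the steps in each maximal run of $H$ and $V$, keeping both words. This bijection preserves the number of steps and turns $W_{\theta_0}$ into $W_{\check\theta_0}$, up to bounded factors from the two ends. So $\ell(\check\theta_0)=\ell(\theta_0)$.
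\end{proof}

\subsection{Smoothness properties}

\begin{thm}\label{smooth}
Let $\theta_0$ be nondegenerate. There is a closed ball $\mathcal U\subset\Theta_0$ centred at $\theta_0$ such that the following hold under $\PP_0$.
\begin{itemize}
\item[i)] The function $w$ is $C^\infty$ on $\mathcal U$. For every $k$, $w_t/t\to w$ in $C^k(\mathcal U)$, almost surely and in $\mathbb L_1$.
\item[ii)] With $I=-\nabla^2w(\theta_0)$, the score $t^{-1/2}\nabla w_t(\theta_0)$ converges in law to $\mathcal N(0,I)$.
\item[iii)] For every tangent direction $d$, $d^TId=0$ if and only if $\partial_d\chi=0$.
\end{itemize}
\end{thm}

Extend $\xi$ to a stationary chain indexed by $\mathbb Z$, with shift $\vartheta$ and filtration $(\mathcal F_t)$. For $s<t$, let $F_{s,t}(\theta)$ be $\log Q_\theta$ of the pair spelled by $\xi_{s+1:t}$, and put $F_{s,t}=0$ otherwise. Set
\[
\Delta_{s,t}=F_{s,t}-F_{s+1,t}-F_{s,t-1}+F_{s+1,t-1}.
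\]
This is a function of $\xi_{s+1:t}$, and by telescoping
\begin{equation}\label{tel}
\sum_{l=1}^t\Delta_{t-l,t}=w_t-w_{t-1}\qquad(w_0=0).
\end{equation}

\begin{lemma}\label{decay}
There is a ball $\mathcal U$ such that, for every $k$, $\EE_0\|\Delta_{0,l}\|^2_{C^k(\mathcal U)}\le C_ke^{-cl}$.
\end{lemma}

\begin{proof}
Let $\rho_\theta(x,y)$ be the probability that two independent posterior alignments of $(x,y)$ share at most two edges.

\emph{Two posterior alignments meet.} On pairs of alignments of a common $(x,y)$ of size $n$, consider the measure $W_{\theta_0}(\gamma_1)W_{\theta_0}(\gamma_2)/Q_{\theta_0}(x,y)$. Its mass is at most one and both marginals are $W_{\theta_0}$. Lemma~\ref{pole} shows that $\Phi_{\theta_0}\not\equiv0$, so Lemma~\ref{enter} applies with $\theta_1=\theta_2=\theta_0$. Outside a set of measure $Ce^{-cn}$, $\gamma_1$ enters at least $n/(4K)$ pieces of $\gamma_2$.

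Condition on $\gamma_1$, on the vertices $z_k$ of $\gamma_2$, and on the steps ending at them. This determines which pieces are entered, and makes the pieces independent. If piece $k$ is entered at $z$, the edge of $\gamma_1$ leaving $z$ ends at a point $\le z_k-(1,1)$. So some admissible version of the piece uses that edge. A piece has at most $K+1$ steps, so this version has conditional probability at least some $c(K)>0$. A binomial estimate now gives
\[
\sum_{|x|+|y|=n}Q_{\theta_0}(x,y)\rho_{\theta_0}(x,y)\le Ce^{-cn}.
\]
Write $\rho_{\theta,l}=\rho_\theta(X_{1:N_l},Y_{1:M_l})$. Summing over $l\le n\le2l$ gives $\EE_0\rho_{\theta_0,l}\le Ce^{-cl}$. Comparing weights gives $\rho_{\theta,l}\le e^{C\|\theta-\theta_0\|l}\rho_{\theta_0,l}$. So, for a small ball $\mathcal U$,
\begin{equation}\label{rho}
\EE_0\sup_{\theta\in\mathcal U}\rho_{\theta,l}\le Ce^{-cl}.
\end{equation}

\emph{Exchanging tails.} Let $l\ge3$ and $Q^{ij}=\exp F_{i,l-j}$ for $i,j\in\{0,1\}$. Each of $Q^{00}Q^{11}$ and $Q^{10}Q^{01}$ is a sum over pairs of paths. Exchanging tails after the first common edge is a weight-preserving bijection between the pairs having a common edge in the two sums. These pairs cancel in the difference.

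In a remaining pair, extend each path to run from $0$ to $Z_l$, using the true steps $\e_1$ and $\e_l$ as needed. This is injective, changes weights by bounded factors, and creates at most two common edges. Hence
\[
|Q^{00}Q^{11}-Q^{10}Q^{01}|\le C\rho_{\theta,l}\,(Q^{00})^2 .
\]
To remove an end letter of $x$ from an alignment, delete its step if this is $H$ and turn it into $V$ if it is $D$. This changes the weight by a bounded factor and is at most $Cl$-to-one. The same applies to $y$. At most four letters are removed, so $Q^{00}\le Cl^4Q^{ij}$. It follows that
\[
|\Delta_{0,l}|\le\max(e^{\Delta_{0,l}},e^{-\Delta_{0,l}})-1\le Cl^8\rho_{\theta,l}.
\]

\emph{Derivatives.} Each weight is a product of $O(l)$ smooth positive factors, so $\|\Delta_{0,l}\|_{C^{2k}}\le C_kl^{2k}$ for $k\ge1$. The interpolation inequality $\|\cdot\|_{C^k}^2\le C_k\|\cdot\|_{C^0}\|\cdot\|_{C^{2k}}$ on the ball $\mathcal U$ and \eqref{rho} complete the proof.
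\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
i) By \eqref{tel}, $w_t$ differs from $\sum_{s=1}^t\sum_{l\ge1}\Delta_{s-l,s}$ in $C^k(\mathcal U)$ by at most $\sum_{s\ge1}\sum_{l>s}\|\Delta_{s-l,s}\|_{C^k}$. This bound is in $\mathbb L_2$ by Lemma~\ref{decay}. The ergodic theorem in the separable Banach space $C^k(\mathcal U)$ gives i), with $w=\sum_l\EE_0\Delta_{-l,0}$. Since $D\ge0$, we have $\nabla w(\theta_0)=0$.

ii) Fix $d$ and write $\partial=\partial_d$. We use the martingale decomposition of Gordin (1969). Put
\[
\Psi_l=\partial\Delta_{-l,0}-\EE_0\partial\Delta_{-l,0},\quad \Psi^+_l=\sum_{j\ge1}\EE_0(\Psi_l\circ\vartheta^j\mid\mathcal F_0),\quad \Upsilon_l=\Psi_l+\Psi^+_l-\Psi^+_l\circ\vartheta^{-1}.
\]
By the Markov property and geometric mixing, $\Psi^+_l$ depends only on $\xi_{-l+1:0}$, and $\|\Psi^+_l\|_2\le Cl\|\Psi_l\|_2$. Thus $\Upsilon_l$ depends only on $\xi_{-l:0}$, satisfies $\|\Upsilon_l\|_2\le Ce^{-cl}$, and has $\EE_0(\Upsilon_l\mid\mathcal F_{-1})=0$. With $\Upsilon=\sum_l\Upsilon_l$ and $\Psi^+=\sum_l\Psi_l^+$,
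\begin{equation}\label{gordin}
\partial w_t=\sum_{s=1}^t\Upsilon\circ\vartheta^s-\Psi^+\circ\vartheta^t+\mathrm{rem}_t,\qquad \sup_t|\mathrm{rem}_t|\in\mathbb L_2 .
\end{equation}
So $\partial w_t/\sqrt t$ converges in law to $\mathcal N(0,\iota)$, where $\iota=\EE_0\Upsilon^2$, and $\EE_0(\partial w_t)^2=\iota t+o(t)$.

We must show that $\iota=-\partial^2w$. This is not automatic, as $e^{w_t}$ is not a probability density. Let $\mathcal H_t=\partial^2w_t+(\partial w_t)^2$, and let $\mathcal H_t^c$ be the same expression for $\log W_\theta(\xi_{1:t})$. Differentiating the identity
\[
\sum_{1\le|x|+|y|\le n}Q_\theta(x,y)=\sum_{t=1}^n\PP_\theta(N_t+M_t\le n)
\]
twice gives
\[
\sum_{t=1}^n\EE_0\big[(\mathcal H_t-\mathcal H_t^c)\one\{N_t+M_t\le n\}\big]=0 .
\]
Here $\EE_0\mathcal H_t^c=0$ and $\EE_0\mathcal H_t=(\iota+\partial^2w)t+o(t)$. Both variables are $O(t)$ in $\mathbb L_1$ and $O(t^2)$ in supremum norm. Put $t_*=n/(1+r_0)$. The terms with $|t-t_*|\le\epsilon n$ contribute $O(\epsilon n^2)$. In the others, the indicator equals $\one\{t<t_*\}$ except with probability $Ce^{-cn}$. So $(\iota+\partial^2w)t_*^2/2=O(\epsilon n^2)+o(n^2)$, and $\iota=-\partial^2w$. The Cram\'er--Wold device gives ii).

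iii) Suppose $\partial\chi=0$. By Proposition~\ref{equiv}\,iii), $\partial\log\bar Q$ is a constant $c_0$. Jensen's inequality under the posterior associated with $\bar Q_{\theta_0}$ shows that, on the observed pair and for small $z$,
\[
\log\bar Q_{\theta_0+zd}-\log\bar Q_{\theta_0}\ge c_0z-Cz^2t .
\]
So $w_t(\theta_0+d/\sqrt t)-w_t(\theta_0)$ is bounded below by a constant. By i) and ii) it converges in law to $\mathcal N(-\iota/2,\iota)$. Hence $\iota=0$.

Conversely, suppose $\iota=0$, so that $\Upsilon=0$. We tilt the model by a function of the observed letters. Take a real zero $(\phi,\psi)$ of $\chi_{\theta_0}$ close to $(\one,\one)$. Let $\lambda_\theta$ be the Perron eigenvalue of $\Pi_\theta=\pi\,\mathrm{diag}(u,v,\eta)$. Locally $\chi_\theta$ is $1-\lambda_\theta$ times a smooth nonvanishing function, so $\lambda_{\theta_0}=1$. With $\varrho$ the right Perron vector of $\Pi_{\theta_0}$, define a parameter $\theta'$ close to $\theta_0$ by
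\[
\pi'_{ij}=\Pi_{\theta_0,ij}\frac{\varrho_j}{\varrho_i},\qquad f'=\frac{f_0\phi}{u},\qquad g'=\frac{g_0\psi}{v},\qquad h'=\frac{h_0\,(\phi\otimes\psi)}{\eta},
\]
where the products are entrywise. Then $W_{\theta'}(\gamma)$ is within constant factors of $W_{\theta_0}(\gamma)\phi(x)\psi(y)$. The two posteriors are therefore within constant factors of each other. We compute $\lim t^{-1}\EE_{\theta'}\partial w_t$ in two ways, the derivative being still taken at $\theta_0$.

First, $\sum_{l\le n}\Upsilon_l=-\sum_{l>n}\Upsilon_l$ depends on $n+1$ steps and has norm at most $Ce^{-cn}$ in $\mathbb L_2(\PP_0)$. If $\theta'$ is close enough to $\theta_0$, the density of $\PP_{\theta'}$ on these steps is at most $Ce^{cn/2}$. By stationarity, $\EE_{\theta'}\sum_{l\le n}\Psi_l=\EE_{\theta'}\sum_{l\le n}\Upsilon_l\to0$. With \eqref{tel} and $\partial w=0$, this gives $\EE_{\theta'}(\partial w_n-\partial w_{n-1})\to0$. So the limit is $0$.

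Second, $\partial w_t$ is the mean of $\partial\log W(\gamma)$ under the $\theta_0$-posterior. If the data come from $\PP_{\theta'}$ and $\gamma$ from this posterior, the law of $\gamma$ is at most $CW_{\theta'}$. So $\gamma$ avoids any $\theta'$-rare set with probability tending to one. Having size $N_t+M_t$, it then has $t+o(t)$ steps. By the exponential law of large numbers, the limit is the $\theta'$-mean contribution of one step to $\partial\log W$. Since $\sum f'\,\partial\log f=\partial\log u$, and likewise for $g$ and $h$, this mean is
\[
\sum_{i,j}\mu'_i\pi'_{ij}\,\partial\log\Pi_{ij}=\partial\lambda,
\]
by the perturbation formula for a simple eigenvalue.

Thus $\partial\lambda=0$, and $\partial\chi$ vanishes on the real zero set of $\chi_{\theta_0}$ near $(\one,\one)$. By \eqref{der} this set is a smooth hypersurface, so it is Zariski dense in the complex zero set of the irreducible polynomial $\chi_{\theta_0}$. Hence $\partial\chi=P\chi_{\theta_0}$ for some polynomial $P$.

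Now $\partial\chi(\phi,0)$ is a linear form, while $\chi_{\theta_0}(\phi,0)=1-\pi_{HH}u$. So $P(\phi,0)=0$, and likewise $P(0,\psi)=0$. As $\partial\chi$ has degree at most two in each of $\phi$ and $\psi$, $P$ is bilinear, and $P\ne0$ forces $B_0$ to be constant. In that case the terms of degree $(2,1)$ give $(\partial m_{HD})u\eta=-\pi_{HH}uP$, so $P=z\eta$ for a scalar $z$. The terms of degree $(2,2)$ give $-(\partial\det\pi)uv=z(m_{HV}uv-\pi_{DD}\eta)$. Since $uv$ and $\eta$ are linearly independent, $z=0$. So $\partial\chi=0$.
\end{proof}

\section{Statistical properties of estimators}

Let $\beta\mapsto\theta(\beta)\in\Theta_0$ be continuous on a compact set $\mathcal B\subset\mathbb R^k$. Assume that $\theta_0=\theta(\beta_0)$ is nondegenerate, and let $\hat\beta_t$ maximize $w_t(\theta(\beta))$ over $\mathcal B$. Put
\[
\mathcal B_0=\{\beta\in\mathcal B:\chi_{\theta(\beta)}=\chi_{\theta_0}\}.
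\]
Since $t$ is not observed, we discuss efficiency in the experiment where the total length is fixed. Its laws are $Q_\theta/p_n(\theta)$ on the pairs with $|x|+|y|=n$, where $p_n(\theta)$ is the normalizing constant.

\begin{thm}\label{mle}
Almost surely, every limit point of $\hat\beta_t$ belongs to $\mathcal B_0$. Suppose moreover that $\mathcal B_0=\{\beta_0\}$, that $\beta_0$ is interior, that $\theta(\cdot)$ is $C^2$ near $\beta_0$, and that $\beta\mapsto\chi_{\theta(\beta)}$ has an injective differential at $\beta_0$. Then:
\begin{itemize}
\item[i)] The matrix $J=\dot\theta(\beta_0)^TI\,\dot\theta(\beta_0)$ is positive definite, and $\sqrt t(\hat\beta_t-\beta_0)$ converges in law to $\mathcal N(0,J^{-1})$.
\item[ii)] The fixed-length experiment is locally asymptotically normal at $\beta_0$, with rate $\sqrt n$ and information $J/(1+r_0)$. In it, the maximizer of $Q_{\theta(\beta)}$ is asymptotically efficient.
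\end{itemize}
\end{thm}

The conditions on $\chi$ are sharp. Parameters in $\mathcal B_0$ have likelihoods within bounded factors of each other, by Proposition~\ref{equiv}\,iii). If the differential is not injective, $J$ is singular, by Theorem~\ref{smooth}\,iii).

\begin{proof}
The first claim follows from the uniform convergence of $w_t/t$ and Theorem~\ref{zero}. Theorem~\ref{smooth}\,iii) gives $J>0$. By Theorem~\ref{smooth}\,i) and $\nabla w(\theta_0)=0$, the Hessian of $t^{-1}w_t(\theta(\beta))$ tends to $-J$ uniformly on shrinking neighbourhoods of $\beta_0$. Expanding the likelihood equation gives
\begin{equation}\label{lin}
\sqrt t(\hat\beta_t-\beta_0)=(J+o(1))^{-1}\,t^{-1/2}\dot\theta(\beta_0)^T\nabla w_t(\theta_0),
\end{equation}
with an almost sure $o(1)$. This proves i).

For ii), let $\tau$ be the first time at which $N_s+M_s\ge n$, and let $E_n=\{N_\tau+M_\tau=n\}$. The fixed-length law is that of $(X_{1:N_\tau},Y_{1:M_\tau})$ given $E_n$, and $p_n(\theta)=\PP_\theta(E_n)$. Splitting each step $D$ into two gives an irreducible aperiodic chain with four states and one letter per step. Hence $p_n(\theta)\to1/(1+r)$, locally uniformly in $\theta$ and for any initial state. The normalizing constant therefore contributes $o(1)$ to local log-likelihood ratios.

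The almost sure limits above remain valid at time $\tau$, and hold in probability given $E_n$. It remains to check the limit law of the score. Let $t_n=\lfloor n/(1+r_0)-n^{2/3}\rfloor$. With probability tending to one, $t_n\le\tau\le t_n+2n^{2/3}$. Use \eqref{gordin}, Doob's inequality, and the bound $\max_{t\le n}|\Psi^+\circ\vartheta^t|=o_P(\sqrt n)$, valid for any stationary square integrable sequence. They give
\[
\nabla w_\tau(\theta_0)=\nabla w_{t_n}(\theta_0)+o_P(\sqrt n).
\]
Also $\PP_0(E_n\mid\xi_{1:t_n})\to1/(1+r_0)$ in probability. So, given $E_n$, $n^{-1/2}\nabla w_\tau(\theta_0)$ converges in law to $\mathcal N(0,I/(1+r_0))$. A second order expansion gives local asymptotic normality. By \eqref{lin}, the rescaled estimator is asymptotically the inverse information times the central sequence. This is efficiency in the sense of the convolution theorem (van der Vaart, 1998, Chapter 8).
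\end{proof}

\section{Examples}
\subsection{The i.i.d.\ and TKF91 models}

Suppose that $\pi$ is a smooth function of $(\pi_{HH},\pi_{VV})$. The linear terms of $\chi_\theta$ then give $f$, $g$ and $\pi$, and the bilinear term gives $h$, all smoothly. So $\theta\mapsto\chi_\theta$ is injective with injective differential on this submodel. Theorem~\ref{mle} applies at every nondegenerate interior point, with $f,g,h$ unknown.

This covers i.i.d.\ hidden steps. It also covers the TKF91 model with equal insertion and deletion rates $\lambda$, where, in unit time, $\pi$ is a smooth function of $\pi_{VV}=\lambda/(1+\lambda)$ (Arribas-Gil, 2010, Section 3.2).

In the first simulation of AGM, the steps are i.i.d.\ with $p=q$, $g=f$, and $h=e^{-\alpha}\mathrm{diag}(f)+(1-e^{-\alpha})f\otimes f$. The joint estimator of $(p,\alpha)$ is therefore consistent, asymptotically normal and efficient.

\subsection{Markov hidden chains}

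In the order $(D,H,V)$, the matrix of the second simulation of AGM and its reversal are
\[
\pi_0=\begin{pmatrix}0.7&0.2&0.1\\0.3&0.5&0.2\\0.3&0.1&0.6\end{pmatrix},\qquad
\check\pi_0=\begin{pmatrix}0.7&0.15&0.15\\0.4&0.5&0.1\\0.2&0.2&0.6\end{pmatrix}.
\]
Both have $p=q=1/4$, so both lie in the simulated family. As $m_{HD}=0.29\ne0$, the function $w$ has exactly these two maximizers, with the same emission laws. The parameter is not identifiable in that family. On compact subsets of $\{c_+>c_-\}$ having the true value in their interior, all conclusions of Theorem~\ref{mle} hold.

\subsection{Exceptional parameters}

The exceptional cases do occur. Let $\pi_0$ have all rows equal to $(p,q,r)$, in the order $(H,V,D)$, so that $B_0$ is constant. For small $z$, put
\[
\tilde\pi=\begin{pmatrix}p&q+z&r-pz\\p&q&r-pz\\p&q&r-pz\end{pmatrix},\qquad h=\frac{rh_0-pz\,f_0\otimes g_0}{r-pz}.
\]
The matrix $\tilde\pi$ has Perron eigenvalue $1$, so it is diagonally similar to a stochastic matrix $\pi$. Comparing principal minors shows that $(\pi,f_0,g_0,h)$ has characteristic polynomial $\chi_{\theta_0}$. An i.i.d.\ model thus lies on a curve of equivalent Markov models.

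For i.i.d.\ steps, $\Gamma=r/(1-pu-qv)$ and $\kappa=-pq/\{(p+r)(q+r)\}$ is constant. For $h_X\ne f$ close to $f$ and $h_Y\ne g$ close to $g$, equation \eqref{degid} defines a positive $h$ of rank two. Then $h\ne f\otimes g$, yet $X$ and $Y$ are independent. So without the reversibility condition, Assumption 1 of AGM cannot replace nondegeneracy.

\end{document}
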